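# The center and type of graph product von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlesworth and Jekel classified the type I factor summands of a graph product of von Neumann algebras over a finite graph, and left the full type decomposition open. We obtain this decomposition for arbitrary vertex algebras with faithful normal states and for arbitrary graphs, finite or infinite. Over a join-irreducible graph with at least four vertices, the graph product is the direct sum of one non-injective factor and an explicit summand of the tensor product of the vertex algebras. We compute the type of the factor, decide when it is full, and compute its τ-invariant.

## 1. Introduction

Let $G$ be a simple graph with vertex set $V$ of any cardinality. For $v\in V$, let $M_v\neq\mathbb C$ be a von Neumann algebra with a faithful normal state $\varphi_v$. Let $(M,\varphi)$ be their graph product [Ml, CF]. No separability is assumed.

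For $U\subseteq V$, let $M_U$ be the algebra generated by the $M_v$ with $v\in U$. Let $U^\perp$ be the set of vertices adjacent to every vertex of $U$, and write $v^\perp=\{v\}^\perp$. A nonempty set $U$ is *irreducible* if the complement of the graph induced on $U$ is connected.

The algebra $M$ is the tensor product of the $M_U$ over the maximal irreducible sets $U$, so its central decomposition reduces to the irreducible case. Irreducible graphs with two or three vertices have an isolated vertex, so they give free products.

### Previous results

- For free products, Ueda [U1, U2], following Dykema [Dy], determined the center, type, fullness and τ-invariant.
- For finite graphs with all $M_v$ two-dimensional, Garncarek [Ga] and Raum–Skalski [RS] determined the center.
- For finite graphs, Charlesworth, de Santiago, Hayes, Jekel, Kunnawalkam Elayavalli and Nelson [C+] characterized factoriality and fullness, assuming that every centralizer $M_v^{\varphi_v}$ contains a unitary of state zero. They left the removal of this assumption open.
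- For finite graphs and arbitrary vertex algebras, Charlesworth and Jekel [CJ] found all type I factor summands and their weights. They left the structure of the remaining summand open.
- Garcia Guinto, Giritlioglu, Kumar, Lee and Nelson [G+] recently proved irreducibility theorems for subalgebras and centralizers of free products. They applied these to irreducibility in graph products and, in a number of cases, to factoriality of the centralizer and the type.

### New results

Let $c$ be the unit of the σ-weakly closed ideal of $M$ generated by all commutators $[M_u,M_v]$ with $u\ne v$. Put $d=1-c$, so that
$$M=Mc\oplus Md .$$
The group $\Gamma=\prod_v\operatorname{Aut}(M_v,\varphi_v)$ acts on $M$ and fixes $c$. We give it the topology of pointwise convergence on each $M_v$ in the norm $\|m\|_\varphi=\varphi(m^*m)^{1/2}$.

**Theorem A.** *Let $V$ be irreducible with $|V|\ge4$, and put $P=Mc$.*

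1. *$P$ is a non-injective factor.*
2. *Connes' invariant $\mathrm T(P)$ equals $\Pi=\{t\in\mathbb R:\sigma_t^{\varphi_v}=\mathrm{id}\text{ for all }v\}$. The type of $P$ is $\mathrm{II}_1$ if $\Pi=\mathbb R$, is $\mathrm{III}_\lambda$ if $\Pi=\frac{2\pi}{\log\lambda}\mathbb Z$ with $0<\lambda<1$, and is $\mathrm{III}_1$ if $\Pi=\{0\}$.*
3. *$P$ is full if and only if $M_{F^\perp}$ has a minimal projection for some finite $F\subseteq V$. In particular, $P$ is full when $V$ is finite.*
4. *The map $\Gamma\to\operatorname{Out}(P)$ is a homeomorphism onto its image. Hence, when $P$ is full, $\tau(P)$ is the weakest topology making all the maps $t\mapsto\sigma_t^{\varphi_v}$ continuous.*

To describe $Md$, define $r_v\in Z(M_v)$ as follows. On a finite-dimensional factor summand where $\varphi_v=\operatorname{Tr}(\rho\,\cdot)$, put $r_v=1/\operatorname{Tr}(\rho^{-1})$. On the rest of $M_v$, put $r_v=0$. For finite $F\subseteq V$ and $r\in[0,1]^F$, let
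$$\mathfrak K_F(x)=\sum_{C\subseteq F\text{ clique}}(-1)^{|C|}\prod_{v\in C}x_v,\qquad
D_F(r)=\begin{cases}\dfrac{\mathfrak K_F(1-r)}{\prod_{v\in F}r_v}&\text{if }\mathfrak K_{F'}(1-r)>0\text{ for all }F'\subseteq F,\\[2mm] 0&\text{otherwise.}\end{cases}$$
Let $(\mathcal T,\psi)=\overline{\bigotimes}_{v}(M_v,\varphi_v)$, with embeddings $\iota_v:M_v\to\mathcal T$. Substituting the elements $\iota_v(r_v)$ gives $D_F\in Z(\mathcal T)$. Call a vertex *universal* if it is adjacent to all other vertices.

**Theorem B.** *Let $G$ be any graph. As $F$ runs over the finite sets of non-universal vertices, $D_F$ decreases to an element $D\in Z(\mathcal T)$ with $0\le D\le1$. Let $s(D)$ be its support.*

1. *There is an isomorphism $Md\cong\mathcal Ts(D)$ sending $md$ to $\iota_v(m)s(D)$ for $m\in M_v$. It carries $\varphi|_{Md}$ to $\psi(D\,\cdot)$.*
2. *The type I factor summands of $M$ correspond to the families $(M_vz_v)_{v\in V}$ of type I factor summands satisfying*
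$$\prod_v t_v>0\qquad\text{and}\qquad\inf_FD_F(r)>0.$$
*Here $t_v$ is the largest value of $\varphi_v$ on a minimal projection of $M_vz_v$, and $r$ lists the values of $r_v$ on these summands. The corresponding summand is $\overline\bigotimes_v M_vz_v$, formed with the normalized states, and its weight is $\inf_FD_F(r)\prod_v\varphi_v(z_v)$.*

For finite graphs, Theorem B reformulates the classification in [CJ], which we use in the proof. The extension to infinite graphs is new. Applied to $F^\perp$, it makes the criterion in Theorem A(3) explicit. Together with the free product case, Theorems A and B give the center of every graph product. The next corollary answers the question in [CJ].

**Corollary.** *Let $V$ be finite and irreducible with $|V|\ge4$. Then $M$ is the direct sum of a finite-dimensional algebra and a full factor whose type is given by Theorem A(2). Moreover, $M$ is a factor if and only if $\mathfrak K_F((1-\|r_v\|)_{v\in F})\le0$ for some $F\subseteq V$.*

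Infinite graphs behave differently. In Section 6 we show that $Md$ can be any Araki–Woods factor, or $L^\infty[0,1]$, even when $V$ is irreducible.

The method also gives graph product versions of [G+, Theorem A] and of Ueda's theorem on centralizers [U2], with no restriction on the graph beyond that of Theorem A. These overlap with the graph product applications in [G+].

**Theorem C.** *Let $V$ be irreducible with $|V|\ge 4$.*

1. *Let $\mathbb C\ne N_v\subseteq M_v$ be modular-invariant von Neumann subalgebras, let $N=\bigvee_vN_v$, and let $p$ be the projection $c$ of the graph product $N$. Then $(Np)'\cap pMp=\mathbb Cp$. If $V$ is finite, then $(Np)'\cap(pMp)^\omega=\mathbb Cp$ for every free ultrafilter $\omega$.*
2. *Every compact subgroup $\Lambda\subseteq\Gamma$ satisfies $(P^\Lambda)'\cap P=\mathbb Cc$. In particular, if all $\varphi_v$ are almost periodic, then the centralizer $P^\varphi$ is an irreducible subfactor of $P$.*

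The main step is Theorem 4.1. We take a minimal set $S$ of vertices generating a non-injective algebra; it has at most three elements. Popa's spectral gap argument [Po] confines central nets to $M_{S\cup S^\perp}$, after cutting by one projection. We then remove the vertices one at a time while keeping that projection fixed. This needs no unitaries of state zero.

## 2. Preliminaries

### Graph products

We recall some facts from [CF]. For infinite graphs they follow from the finite case by taking increasing unions.

A word in $V$ is *reduced* if any two equal letters are separated by a letter that is different from them and not adjacent to them. Words are identified up to swapping consecutive letters that are adjacent in $G$. One letter of a word *precedes* another if it lies to its left in every representative. *First* and *last* letters are the minimal and maximal letters in this order. A concatenation of two reduced words is reduced unless a last letter of the first word equals a first letter of the second.

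Put $M_v^\circ=\ker\varphi_v$. A *reduced operator* is a product $m_1\cdots m_n$ with $m_j\in M_{v_j}^\circ$ and $\mathbf w=v_1\cdots v_n$ reduced. Including the empty product, these span a σ-weakly dense $*$-subalgebra of $M$. If $\Omega$ is the cyclic vector, then
$$L^2(M)=\bigoplus_{\mathbf w}H_{\mathbf w},\qquad H_{\mathbf w}=\overline{M_{v_1}^\circ\Omega}\otimes\cdots\otimes\overline{M_{v_n}^\circ\Omega}.$$
The left action of $M_v$ adds, deletes or modifies a first letter $v$. The right action $JM_vJ$ does the same to a last letter.

We have $\sigma_t^\varphi|_{M_v}=\sigma_t^{\varphi_v}$. Hence modular-invariant subalgebras of the $M_v$ generate their own graph product, and it is the range of a $\varphi$-preserving expectation. The expectation $E_U$ onto $M_U$ kills the reduced operators having a letter outside $U$. Also
$$E_UE_{U'}=E_{U\cap U'},\qquad M_{U\cup U^\perp}=M_U\,\bar\otimes\,M_{U^\perp},$$
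and $\varphi$ is the product state on the latter algebra.

If $b\notin U$, $y\in M_U$ and $m,m'\in M_b^\circ$, then
$$E_U(m'ym)=\varphi(m'm)\,E_{b^\perp}(y).\tag{2.1}$$
To see this, let $y$ be a reduced operator. If all its letters lie in $b^\perp$, it commutes with $m$. Otherwise $m'ym$ is a reduced operator, and both sides vanish.

### Quoted results

**(U)** [U1, Theorem 4.1 and Remark 4.2; Dy, Theorem 1.1]. *A free product of two algebras different from $\mathbb C$ is the direct sum of a finite-dimensional algebra and a nonzero diffuse algebra. Unless both algebras are two-dimensional, the diffuse summand is a non-injective factor.*

Non-injectivity follows from fullness, after passing to separable modular-invariant subalgebras if necessary.

**(CJ)** [CJ, classification of finite-dimensional summands, and Lemma 3.5]. *For finite $F$, the finite-dimensional factor summands of $M_F$ correspond to the families $(M_vz_v)_{v\in F}$ of finite-dimensional factor summands with $D_F(r)>0$. Such a summand is $\bigotimes_v M_vz_v$ with the product state, $M_v$ acts on its own tensor leg, and the weight is $D_F(r)\prod_v\varphi_v(z_v)$.*

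We also use two standard facts.

**(F1)** [Bl, IV.2.2]. An algebra with a faithful normal expectation onto a diffuse subalgebra is diffuse.

**(F2)** [EL, Co76]. If $B$ is injective, then any commuting normal representations of $B$ and another von Neumann algebra give a representation of their algebraic tensor product that is continuous for the minimal norm. Conversely, if the representation of $B\odot B'$ on $L^2(B)$ is min-continuous, then $B$ is injective.

## 3. The summand on which the vertex algebras commute

Write $c_U,d_U\in Z(M_U)$ for the projections $c,d$ of the graph product $M_U$. Clearly $c_U\le c_{U'}$ when $U\subseteq U'$. The supremum of the $c_F$ over finite $F$ is central in $M$ and supports every commutator $[M_u,M_v]$. Therefore
$$c_F\uparrow c .\tag{3.1}$$
A *non-edge* is a pair of distinct non-adjacent vertices.

**Lemma 3.1.**

1. *Suppose $F$ is finite and every vertex of $F$ lies in a non-edge contained in $F$. Then $M_Fd_F$ is finite-dimensional, and it is the sum of all finite-dimensional factor summands of $M_F$.*
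2. *If $e$ is a non-edge, then $M_ec_e$ is nonzero and diffuse. If $S$ is an irreducible triple, then $M_Sc_S$ is a non-injective factor.*
3. *If $V$ is irreducible and $S\subseteq V$ is an irreducible triple, then every nonzero projection of $M_Sc_S$ has central support $c$ in $M$.*

*Proof.* By (CJ), every finite-dimensional summand of $M_F$ lies under $d_F$.

Let $e=\{u,v\}$ be a non-edge. Nontrivial free subalgebras do not commute, so $c_e\neq0$. If $M_u$ and $M_v$ are two-dimensional, then $\dim M_ed_e\le4$. Otherwise $c_e$ is a nonzero central projection of the diffuse factor in (U), so it is the unit of that factor. In both cases $M_ed_e$ is finite-dimensional.

Since $d_F\le d_e$ for $e\subseteq F$, each $M_vd_F$ is finite-dimensional. These algebras commute and generate $M_Fd_F$. This proves (1), and (2) then follows from (U).

For (3), note that $c$ is the supremum of the central supports of the $c_e$. Two distinct non-edges $e,e'$ with a common vertex form an irreducible triple $S'$. Then $c_e$ and $c_{e'}$ are nonzero projections of the factor $M_{S'}c_{S'}$, so they have the same central support in $M$. The complement of $G$ is connected, so all $c_e$ have central support $c$. Finally, all nonzero projections of the factor $M_Sc_S$ have the same central support in $M$, and some $c_e$ is among them. ∎

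**Proof of Theorem B.** We first prove monotonicity, by a recursion familiar from [Sh]. Suppose $v\notin F$ and $D_{F\cup\{v\}}(r)>0$, and put $x=1-r$. For $u\notin F'$ we have
$$\mathfrak K_{F'\cup\{u\}}=\mathfrak K_{F'}-x_u\,\mathfrak K_{F'\cap u^\perp}.$$
Hence $\mathfrak K_{F'}(x)$ decreases as $F'\subseteq F\cup\{v\}$ grows. It follows that $\mathfrak K_{F\cup\{v\}}(x)\le r_v\mathfrak K_F(x)$. So $D_F$ is decreasing in $F$, and $D_\varnothing=1$.

(1) Universal vertices split off as tensor factors on both sides, so assume there are none. The sets $F$ of Lemma 3.1(1) are then cofinal among finite sets. For such $F$, and for $m_j\in M_{v_j}$ with $v_j\in F$, (CJ) gives
$$\varphi(d_F\,m_1\cdots m_n)=\psi\big(D_F\,\iota_{v_1}(m_1)\cdots\iota_{v_n}(m_n)\big).$$
By (3.1), the same identity holds with $d$ and $D$. The two functionals are faithful and normal on $Md$ and $\mathcal Ts(D)$ respectively. Uniqueness of the GNS construction gives the isomorphism.

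(2) Each $c_eMc_e$ is diffuse, by Lemma 3.1(2) and (F1). Hence $Mc$ is diffuse, and all type I factor summands lie in $Md$.

The minimal central projections of $\mathcal T$ are the nonzero products $z=\bigotimes_v z_v$ of minimal central projections. On such a product, $Dz=\inf_FD_F(r)\,z$.

If every $M_vz_v$ is of type I and $\prod_v t_v>0$, then a product of minimal projections is a nonzero minimal projection under $z$. Conversely, suppose $\mathcal Tz$ is a type I factor. Then each $M_vz_v$ is of type I. For every finite $F$, the density operator of $\psi|_{\mathcal Tz}$ factorizes over $F$ and $V\setminus F$, so its norm is at most $\prod_{v\in F}t_v$. Thus $\prod_v t_v>0$. Now apply (1). ∎

The next lemma lets us cancel the projection $c_S$ from approximate identities.

**Lemma 3.2.** *Let $S$ be finite and irreducible with $|S|\ge2$, and let $b\in S$. Let $L_b\subseteq L^2(M_S)$ be the sum of the $H_{\mathbf w}$ in which $b$ occurs at most once. There is $\delta>0$ such that*
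$$\|c_S\xi\|\ge\delta\|\xi\|\qquad(\xi\in L_b).$$
*Consequently $E_R(c_S)$ is invertible for every $R\subsetneq S$.*

*Proof.* The projection $d_S$ has finite rank on $L^2(M_S)$. It therefore suffices to show that a vector $\xi\in L_b$ with $d_S\xi=\xi$ is zero.

Choose a non-edge $\{b,v\}\subseteq S$ and invertible elements $m_b\in M_b^\circ$ and $m_v\in M_v^\circ$. Elements $f-\varphi(f)$, with $f$ a nontrivial projection, will do. Put $g=(m_bm_v)^3$, and list $S$ as $v_1,\dots,v_k$.

For $y_j\in M_{v_j}$, the vector $y_1\cdots y_kg\Omega$ involves only words with at least two letters $b$. So it is orthogonal to $\xi$, and hence so is $d_Sy_1\cdots y_kg\Omega$. The algebras $M_{v_j}d_S$ commute and $g$ is invertible, so the latter vectors span $d_SM_Sg\Omega=d_SL^2(M_S)$. Thus $\xi=0$.

For the last assertion, take $b\in S\setminus R$. Then $L^2(M_R)\subseteq L_b$, which gives $E_R(c_S)\ge\delta^2$. ∎

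## 4. Asymptotic intertwiners

For bounded nets $x=(x_i)$ and $y=(y_i)$ in $M$, write $x\approx y$ if $\|x_i-y_i\|_\varphi\to0$. Equivalently, $x_i-y_i\to0$ strongly. This relation is preserved by left multiplication by bounded nets, by right multiplication by *fixed* elements, and by $\varphi$-preserving expectations. We usually omit the index $i$.

**Theorem 4.1.** *Let $V$ be irreducible with $|V|\ge4$, and let $N_v$, $N$ and $p$ be as in Theorem C(1). Let $\theta=(\theta_i)$ be a net in $\Gamma$ with $\theta_i(N_v)=N_v$ for all $i$ and $v$. Let $x$ be a bounded net in $M$ such that*
$$xm\approx\theta(m)x\qquad(m\in N).\tag{4.1}$$
*Then there is a bounded net $y$ in $M$ such that:*

- **(a)** *$xp\approx yp$;*
- **(b)** *$y\approx E_{b^\perp}(y)$ for every $b\in V$;*
- **(c)** *$\|y\|_\varphi\,\|\theta(m)-m\|_\varphi\to0$ for every $b\in V$ and $m\in N_b$.*

We first need a bimodule computation. When $A_v=M_v$ for all $v\in S$, it is contained in the decomposition found in [C+].

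**Lemma 4.2.** *Let $S\subseteq V$ be irreducible. For $v\in S$, let $A_v\subseteq M_v$ be a modular-invariant subalgebra, with $A_v=M_v$ if $S=\{v\}$. Put $A_R=\bigvee_{v\in R}A_v$ and $A=A_S$. Suppose $A_R$ is injective for every $R\subsetneq S$. Then the representation of $A\odot JAJ$ on*
$$\mathcal K=L^2(M)\ominus L^2(A\,\bar\otimes\,M_{S^\perp})$$
*is min-continuous.*

*Proof.* Put $A_v=\mathbb C$ for $v\notin S$. Write $M_v^\circ=A_v^\circ\oplus X_v$, where $X_v$ is the kernel of the expectation onto $A_v$. Note that $X_v$ is an $A_v$-bimodule. Mark a letter as *inner* if it comes from $A_v^\circ$ and as *outer* if it comes from $X_v$. Then $L^2(M)$ is an orthogonal sum over marked reduced words.

The *core* of a marked word consists of its outer letters and all letters lying between two outer letters in the precedence order. The first and last letters of a core are outer. A marked word with core $\mathbf w$ can be written as $\mathbf y\mathbf w\mathbf y'$, where $\mathbf y$ consists of the non-core letters that precede some core letter, and $\mathbf y'$ consists of the other non-core letters.

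Let $\mathcal K_{\mathbf w}$ be the sum of the summands with core $\mathbf w$. Let $\mathcal L_{\mathbf w}\subseteq\mathcal K_{\mathbf w}$ be the sum of those with $\mathbf y$ empty. Adding or deleting an inner first or last letter does not change the core. Hence $\mathcal K_{\mathbf w}$ is an $A$-bimodule, $\mathcal L_{\mathbf w}$ is a right $A$-module, and $A\mathcal L_{\mathbf w}$ is total in $\mathcal K_{\mathbf w}$. The space $\mathcal K$ is the sum of the $\mathcal K_{\mathbf w}$ for which $\mathbf w$ has a letter outside $S^\perp$. Fix such a core.

Let $R$ be the set of $v\in S$ that are either a first letter of $\mathbf w$ or adjacent to all letters of $\mathbf w$. We claim that $R\neq S$. Otherwise some $v\in S$ is a first letter of $\mathbf w$. This vertex is adjacent to all other vertices of $R=S$, so $S=\{v\}$ by irreducibility. But then there are no outer letters at $v$, a contradiction.

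The space $\mathcal L_{\mathbf w}$ is invariant under the left action of $A_R$. Indeed, for $v\in R$, the algebra $A_v$ either modifies an outer first letter or commutes with the core.

Let $y\in A$ be a reduced operator with a letter outside $R$. Write $y=y_1y_2$, where $y_2\in A_R$ and $y_1$ is a nonempty reduced operator with no last letter in $R$. Prefixing $y_1$ to a word of $\mathcal L_{\mathbf w}$ gives a reduced word in which each last letter of $y_1$ precedes a core letter. Hence $y\mathcal L_{\mathbf w}\perp\mathcal L_{\mathbf w}$. It follows that
$$\langle y\xi,\eta\rangle=\langle E_{A_R}(y)\xi,\eta\rangle\qquad(y\in A,\ \xi,\eta\in\mathcal L_{\mathbf w}).$$
Thus $\mathcal K_{\mathbf w}\cong L^2(A)\otimes_{A_R}\mathcal L_{\mathbf w}$ as an $A$-bimodule. The left action therefore extends to a normal representation of the basic construction $\langle A,e_{A_R}\rangle$ that commutes with the right action. This basic construction is injective because $A_R$ is. Now apply (F2). ∎

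**Proof of Theorem 4.1.** Put $N_U=\bigvee_{v\in U}N_v$. Choose an irreducible triple $S_0\subseteq V$. By Lemma 3.1(2), $N_{S_0}$ is not injective. Let $S\subseteq S_0$ be minimal such that $N_S$ is not injective. Then $S$ is irreducible, because tensor products of injective algebras are injective.

Let $q\in Z(N_S)$ be the complement of the unit of the largest injective summand. Then $q\ne0$ and $\theta_i(q)=q$. We record three properties of $q$.

- If $|S|\ge2$, then $q$ is the projection $c$ of $N_S$. This follows from (U) and Lemma 3.1, since a free product of two two-dimensional algebras is of type I.
- $E_R(q)$ is invertible for all $R\subsetneq S$. If $|S|\ge2$, this is Lemma 3.2 for $N_S$. If $|S|=1$, it says that $\varphi(q)>0$.
- The central support of $q$ in $N$ is $p$. Indeed, $N_Sq$ has no finite-dimensional summand, so $q$ lies in the diffuse summand of $N_{S_0}$, and Lemma 3.1(3) applies.

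For $m\in N_b^\circ$ with $\|m\|_\varphi=1$, put $\kappa(m)=\varphi(\theta(m)^*m)$. This is a net of scalars of modulus at most $1$, and
$$\|\theta(m)-m\|_\varphi^2\le2\,|1-\kappa(m)|.\tag{4.2}$$

We use the following observation twice. Suppose $S\subseteq U$, $b\notin U$, and $z$ is a bounded net in $M_U$ with $z\approx xq$. For $m$ as above, (4.1) gives
$$q\theta(m)z\approx\theta(qm)xq\approx xqmq\approx zmq .$$
Multiply on the left by $\theta(m)^*$ and apply $E_U$. By (2.1),
$$E_{b^\perp}(q)\,z\approx\kappa(m)\,E_{b^\perp}(z)\,q .\tag{4.3}$$

*Step 1: spectral gap.* For $v\in S$, take $A_v=N_v$ if $|S|\ge2$ and $A_v=M_v$ if $|S|=1$. In both cases $A_R=N_R$ is injective for $R\subsetneq S$, so Lemma 4.2 applies. Let $E$ be the expectation onto $A\bar\otimes M_{S^\perp}$, and put $x'=x-E(x)$. We claim that $x'q\approx0$.

We have $x'\Omega\in\mathcal K$ and $x'n\approx\theta(n)x'$ for $n\in N_S$. By compactness, it suffices to prove the claim along any subnet on which $E_{N_S}(x'^*x')$ has a σ-weak limit $h\ge0$. Along such a subnet,
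$$E_{N_S}(x'^*\theta(n)x')\to hn\qquad(n\in N_S).$$
Applying this to $n^*$ and taking adjoints shows that the limit is also $nh$. So $h\in Z(N_S)$. For finite families $n_j,n_j'\in N_S$ we obtain
$$\Big\langle\sum_j\theta(n_j)Jn_j'J\,x'\Omega,\;x'\Omega\Big\rangle\longrightarrow\Big\langle\sum_jn_jJn_j'J\,h^{1/2}\Omega,\;h^{1/2}\Omega\Big\rangle .$$
The maps $\theta_i\otimes\mathrm{id}$ preserve the minimal norm. By Lemma 4.2, the left side is therefore bounded by a constant times $\|\sum_j n_j\otimes Jn_j'J\|_{\min}$.

Hence the cyclic representation generated by $h^{1/2}\Omega$ is min-continuous. Its space is $s(h)L^2(N_S)$, so $N_Ss(h)$ is injective by (F2). Thus $hq=0$, and $\|x'q\|_\varphi^2\to\varphi(qhq)=0$. This proves the claim.

*Step 2: removing a first vertex of $S$.* Since $V$ is irreducible and $S\ne V$, there is a vertex $a\notin S\cup S^\perp$. Put $R=S\cap a^\perp\subsetneq S$. Apply (4.3) with $U=S\cup S^\perp$, $b=a$ and $z=E(x)q$. Since $E_{a^\perp}(q)=E_R(q)$ is invertible, the net $y=\kappa(m)E_R(q)^{-1}E_{a^\perp}(z)$ satisfies
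$$xq\approx yq,\qquad y\text{ is a bounded net in }N_R\,\bar\otimes\,M_{S^\perp},\qquad R\subsetneq S.\tag{4.4}$$

*Step 3: removing the rest of $S$.* If $|S|=1$, then $R$ is already empty. Suppose $|S|\ge2$ and (4.4) holds. Let $b\in S\setminus R$, and let $m\in N_b^\circ$ with $\|m\|_\varphi=1$. Since $q$ commutes with $y$, $m$ and $\theta(m)$,
$$q\big(\theta(m)y-ym\big)=\theta(m)yq-yqm\approx\theta(m)xq-xqm\approx0 .$$
The vectors $(\theta(m)y-ym)\Omega$ lie in $L_b\otimes L^2(M_{S^\perp})$, where $L_b\subseteq L^2(N_S)$ is as in Lemma 3.2. That lemma gives
$$\theta(m)y\approx ym.\tag{4.5}$$
Multiply on the left by $\theta(m)^*$ and apply $E_{R\cup S^\perp}$. By (2.1), $y\approx\kappa(m)E_{b^\perp}(y)$. So (4.4) holds with $R$ replaced by $R\cap b^\perp$.

If $R\neq\varnothing$, irreducibility of $S$ provides $b\in S\setminus R$ with $R\cap b^\perp\ne R$. After finitely many repetitions, we obtain
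$$xq\approx yq,\qquad y\text{ is a bounded net in }M_{S^\perp}.$$
Fix this net $y$ from now on.

*Step 4: the vertices outside $S$.* Let $W=\{b\in V:y\approx E_{b^\perp}(y)\}$. Then $S\subseteq W$. Suppose $\{b,b'\}$ is a non-edge with $b\notin S$ and $b'\in W$. Put $y'=E_{(b')^\perp}(y)\approx y$.

Apply (4.3) with $U=S\cup(S^\perp\cap(b')^\perp)$ and $z=y'q$. On $M_S\bar\otimes M_{S^\perp}$, the map $E_{b^\perp}$ is the tensor product of its restrictions to the two factors. So we get
$$\big(y'-\kappa(m)E_{b^\perp}(y')\big)\cdot E_{b^\perp}(q)q\approx0$$
for all $m\in N_b^\circ$ with $\|m\|_\varphi=1$. The first factor lies in $M_{S^\perp}$. The second is a fixed element of $M_S$, and it is nonzero because $E_{b^\perp}$ maps it to $E_{b^\perp}(q)^2$. The norm $\|\cdot\|_\varphi$ is multiplicative on such products. Hence $y\approx\kappa(m)E_{b^\perp}(y)$.

Applying $\mathrm{id}-E_{b^\perp}$ shows that $b\in W$. It then follows that
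$$|1-\kappa(m)|\,\|y\|_\varphi\to0.\tag{4.6}$$
By irreducibility, $W=V$, which is (b). Every $b\notin S$ lies in a non-edge, so (4.6) holds for all such $b$. By (4.2), this proves (c) for $b\notin S$.

*Step 5: proof of (c) for $b\in S$.* If $|S|\ge2$, use (4.5) with $R=\varnothing$.

Suppose $S=\{b\}$, and let $\{a,b\}$ be a non-edge. Take $m\in N_b^\circ$ and $n\in N_a^\circ$ with $\|m\|_\varphi=\|n\|_\varphi=1$, and put $g=qnmnq$. The net $y'=E_{a^\perp}(y)\approx y$ lies in $M_{\{a,b\}^\perp}$. Therefore
$$\theta(g)y'=\theta(g)y'q\approx\theta(g)xq\approx xqg\approx y'g=gy'.$$
So $\|\theta(g)-g\|_\varphi\|y\|_\varphi\to0$. By freeness of $M_a$ and $M_b$,
$$\varphi(g^*g)=\varphi(q)^2,\qquad\varphi(\theta(g)^*g)=\varphi(q)^2\kappa(n)^2\kappa(m).$$
Hence $|1-\kappa(n)^2\kappa(m)|\,\|y\|_\varphi\to0$. Since (4.6) holds for $n$, it also holds for $m$. This completes the proof of (c).

*Step 6: proof of (a).* By (b) and (c), $ym\approx\theta(m)y$ for $m$ in any $N_b$. The same then holds for $m$ in the $*$-algebra $\mathcal N$ generated by the $N_b$. For $m\in\mathcal N$,
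$$(x-y)mq\approx\theta(m)(x-y)q\approx0.$$
Since $p$ is the central support of $q$ in $N$, the set $\mathcal NqL^2(M)$ is total in $pL^2(M)$. The net $x-y$ is bounded, so $(x-y)p\approx0$. ∎

## 5. Proofs of Theorems A and C

**Theorems C(1) and A(1).** Let $x\in(Np)'\cap pMp$. Apply Theorem 4.1 with $\theta=\mathrm{id}$ and a one-point index set, so that $\approx$ means equality. We get $x=yp$ with
$$y\in\bigcap_{b\in V}M_{b^\perp}=\mathbb C.$$
If $V$ is finite, the product of the $E_{b^\perp}$ is $\varphi(\cdot)1$. Hence (b) gives $y\approx\varphi(y)1$ for arbitrary nets, and so also along ultrafilters. This proves C(1).

From now on take $N_v=M_v$, so that $p=c$. By C(1), $P$ is a factor. For an irreducible triple $S$, the corner $c_SPc_S$ has an expectation onto the non-injective algebra $M_Sc_S$. So $P$ is not injective. ∎

**Theorem A(4).** On state-preserving automorphisms, the usual $u$-topology is that of pointwise $\|\cdot\|_\varphi$-convergence. Hence $\Gamma\to\operatorname{Out}(P)$ is continuous.

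Suppose $\operatorname{Ad}(u_i^*)\circ\theta_i\to\mathrm{id}$ on $P$, where $\theta_i\in\Gamma$ and the $u_i\in P$ are unitaries. Then $u$ satisfies (4.1), so $u\approx yc$ with $y$ as in Theorem 4.1. This gives $\liminf\|y\|_\varphi^2\ge\varphi(c)>0$, and (c) shows that $\theta_i\to\mathrm{id}$ in $\Gamma$.

Applied to constant nets, this proves injectivity. Since the quotient map $\operatorname{Aut}(P)\to\operatorname{Out}(P)$ is open, it also proves continuity of the inverse. ∎

**Theorem A(2).** Since $\sigma_t^\varphi\in\Gamma$, part (4) gives $\mathrm T(P)=\Pi$. If $\Pi=\mathbb R$, then $\varphi$ is a trace and $P$ is of type $\mathrm{II}_1$. Otherwise $P$ is of type III. The T-invariant of a $\mathrm{III}_\lambda$ factor is $\frac{2\pi}{\log\lambda}\mathbb Z$ for $0<\lambda<1$ and $\{0\}$ for $\lambda=1$ [Co73]. So it remains to exclude type $\mathrm{III}_0$.

If $V$ is finite, then $P'\cap P^\omega=\mathbb Cc$, so $P^\omega$ is a factor. The ultrapower of a σ-finite $\mathrm{III}_0$ factor is never a factor [AH]. This settles the finite case.

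Let $V$ be infinite. The finite irreducible sets $F$ with $|F|\ge4$ are cofinal among finite sets. Put $\widetilde M_F=M_F\rtimes_{\sigma^\varphi}\mathbb R\subseteq\widetilde M=M\rtimes_{\sigma^\varphi}\mathbb R$, and let $L(\mathbb R)$ be generated by the canonical unitaries $\ell_t$. The finite case gives
$$Z(\widetilde M_Fc_F)\subseteq L(\mathbb R)c_F .\tag{5.1}$$
Indeed, in type $\mathrm{II}_1$ the modular action is trivial, and in type $\mathrm{III}_1$ the crossed product is a factor. In type $\mathrm{III}_\lambda$ the center is generated by a unitary $u\ell_{t_0}$, where $t_0=2\pi/\log\lambda$, $u\in M_Fc_F$ and $\operatorname{Ad}u^*=\sigma_{t_0}^\varphi$ [Ta, Chapter XII]. Here $\sigma^\varphi_{t_0}=\mathrm{id}$ on $M_F$, so $u$ is scalar.

The canonical expectations $\widetilde E_F:\widetilde M\to\widetilde M_F$ converge pointwise strongly to the identity. Let $z\in Z(\widetilde Mc)$. By (5.1), $c_F\widetilde E_F(z)=f_Fc_F$ for some $f_F\in L(\mathbb R)$ with $\|f_F\|\le\|z\|$. By (3.1), $z=fc$ for any σ-weak cluster point $f$ of $(f_F)$.

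Thus the flow of weights of $P$ is a quotient of the translation flow on $\mathbb R$. It is transitive, so $P$ is not of type $\mathrm{III}_0$. ∎

Recall that a bounded net $(x_i)$ in a factor $P$ is *centralizing* if $\|[x_i,\chi]\|\to0$ for every $\chi\in P_*$. The factor is *full* if every such net is asymptotically scalar. A centralizing net satisfies $[x_i,m]\to0$ strongly for all $m\in P$ [Co74]. We need the following well-known consequence of the Connes–Størmer theorem.

**Lemma 5.1.** *Let $B$ be diffuse, let $\chi$ be a faithful normal state on $B$, and let $\varepsilon>0$. There is a unitary $u\in B$ with $|\chi(u)|\le\varepsilon$ and $\|[u,\chi]\|\le2\varepsilon$.*

*Proof.* Write $1=f_0+\sum_{j\ge1}f_j$ in the centralizer $B^\chi$, where $f_0B^\chi f_0$ is diffuse or zero and the other $f_j$ are minimal projections of $B^\chi$. It suffices to treat each corner $f_jBf_j$ with its normalized state and add the resulting unitaries. For $j=0$, take a unitary of state zero in $f_0B^\chi f_0$.

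So assume $B\ne\mathbb C$ and $B^\chi=\mathbb C$. We may replace $B$ by the subalgebra generated by the modular orbit of one non-scalar element, since this subalgebra has a $\chi$-preserving expectation. Then $B$ has separable predual, and it is a $\mathrm{III}_1$ factor by [Lo]. Write $B\cong\mathbb M_2\otimes B_1$. By [CS], $\chi$ is within $\varepsilon$ of a unitary conjugate of a state $\mathrm{tr}\otimes\chi_1$. The centralizer of that conjugate contains a unitary of state zero, which has the required properties. ∎

**Theorem A(3).** Suppose $M_{F^\perp}$ has a minimal projection. By (F1), this remains true when $F$ is enlarged. So assume $F$ contains a non-edge $e$, and let $f\in M_{F^\perp}$ be a minimal projection. Then $fc_e\ne0$, and hence $fc\neq0$.

Let $x$ be a centralizing net in $P$. By Theorem 4.1, $x\approx yc$ for a bounded net $y$, which by (b) we may take in $M_{F^\perp}$. Write $fyf=\mu f$ with $\mu$ a bounded net of scalars. Then $xf\approx fxf\approx\mu fc$. For $m\in M$, it follows that
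$$(x-\mu c)mf\approx m(x-\mu c)f\approx0.$$
Since $P$ is a factor, $fc$ has central support $c$. Hence $x\approx\mu c$, and $P$ is full.

Conversely, suppose $M_{F^\perp}$ is diffuse for every finite $F$. Lemma 5.1 gives unitaries $u_{F,\varepsilon}\in M_{F^\perp}$. Since $\varphi=\varphi\circ E_{F^\perp}$, we have $\|[u_{F,\varepsilon},\varphi]\|\le2\varepsilon$ in $M_*$.

Fix a finite set $F_0$ and $m\in M_{F_0}$. For $F\supseteq F_0$, the unitary $u=u_{F,\varepsilon}$ commutes with $m$, and
$$\|[u,\varphi(\,\cdot\,m)]\|\le2\varepsilon\|m\|,\qquad|\varphi(um)|=|\varphi(u)\varphi(m)|\le\varepsilon\|m\|.$$
The functionals $\varphi(\,\cdot\,m)$ of this form are dense in $M_*$. So $(u_{F,\varepsilon}c)$ is a centralizing net of unitaries of $P$ that tends σ-weakly to $0$. Hence $P$ is not full. ∎

**Theorem C(2).** Bannon, Marrakchi and Ozawa [BMO] proved that an outer action of a compact group on a full factor has an irreducible fixed point algebra. Let $F$ be finite and irreducible with $|F|\ge4$. By Theorem A(3) and (4), their result applies to the image of $\Lambda$ in $\operatorname{Aut}(M_Fc_F)$.

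If $x\in(P^\Lambda)'\cap P$, then $c_FE_F(x)$ commutes with $(M_Fc_F)^\Lambda$, so it lies in $\mathbb Cc_F$. Letting $F$ increase gives $x\in\mathbb Cc$.

If the states are almost periodic, the closure of $\sigma^\varphi(\mathbb R)$ in $\Gamma$ is compact [Co74], and its fixed point algebra in $P$ is $P^\varphi$. ∎

**Proof of the Corollary.** The decomposition follows from Lemma 3.1(1) and Theorem A. Hence $M$ is a factor exactly when $D_V=0$.

The set of $x\in[0,1]^V$ at which all $\mathfrak K_F$ are positive is closed under decreasing the coordinates [CJ, Lemma 4.1]. Also, $r_v$ attains its norm on some summand, because its value on each finite-dimensional factor summand is at most the weight of that summand. So $D_V\neq0$ exactly when all the numbers $\mathfrak K_F((1-\|r_v\|)_{v\in F})$ are positive. ∎

## 6. Examples over an infinite graph

Let $V=\{a_n,b_n:n\ge1\}$, and let the non-edges be exactly the pairs $\{a_n,a_{n+1}\}$ and $\{a_n,b_n\}$. This graph is irreducible.

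Let each $M_{b_n}$ be either a matrix algebra of size at least $2$ with any faithful state, or $\mathbb C^2$ with the uniform state. Then $r_{b_n}$ is a scalar in $(0,\frac12]$. Let $M_{a_n}=\mathbb C^2$ with weights $1-\varepsilon_n$ and $\varepsilon_n$, where $0<\varepsilon_n<2^{-n}$. Let $f_n$ be its projection of weight $1-\varepsilon_n$.

Put $F_n=\{a_1,b_1,\dots,a_n,b_n\}$. We can choose the $\varepsilon_n$ inductively so that $D_{F_n}>\frac12$ on $f_1\otimes\cdots\otimes f_n$. Indeed, $b_n$ is adjacent to all of $F_{n-1}$. So at $\varepsilon_n=0$ all the relevant clique polynomials are positive and $D_{F_n}=D_{F_{n-1}}$. By continuity, any small enough $\varepsilon_n$ works.

On $1-f_n$ we have $\mathfrak K_{\{a_n,b_n\}}(1-r)=\varepsilon_n+r_{b_n}-1<0$, so $D$ vanishes there. Hence $s(D)=\bigotimes_nf_n$, which is nonzero because $\sum_n\varepsilon_n<\infty$. Theorems A and B give
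$$M\cong P\ \oplus\ \overline{\bigotimes_{n}}\,(M_{b_n},\varphi_{b_n}).$$

The second summand can be $L^\infty[0,1]$ or any Araki–Woods factor, including those of types $\mathrm I_\infty$, $\mathrm{II}_\infty$ and $\mathrm{III}_0$. By the Corollary, none of these occurs as a summand over a finite irreducible graph with at least four vertices.
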